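\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Mol}{\mathcal{M}}
\newcommand{\Hp}{H^{p}_{flag}}

\begin{document}

\title[Flag singular integrals on $H^p_{flag}(\Hn)$]{Flag singular integrals
and flag Hardy spaces on the Heisenberg group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Lu and Sawyer proved that flag singular integrals on the Heisenberg group
are bounded on the flag Hardy spaces $\Hp$ for all $0<p\leq 1$. We give a short
proof of their theorem. The Littlewood-Paley transform of $Tf$ is dominated
pointwise by a maximal function of the transform of $f$, taken over position
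and both scales at once. We control this maximal function by looking at a point
where its supremum is almost attained. The proof uses no discrete reproducing
formula, no $T1$ theorem for molecules and no atomic decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A class of singular integrals usually comes with a family of dilations, and
these determine the Hardy spaces on which it acts. Calder\'{o}n-Zygmund
operators go with one-parameter dilations and the classical Hardy spaces
\cite{FoS}. Product operators go with independent dilations of the factors and
the product Hardy spaces \cite{CF}. Between the two lie the \emph{flag}
singular integrals. They appeared in the work of M\"{u}ller, Ricci and Stein on
Marcinkiewicz multipliers on the Heisenberg group $\Hn$ (\cite{MRS},
\cite{MRS2}), and their $L^{p}$ theory was extended in \cite{NRS} and
\cite{NRSW}. Han, Lu and Sawyer \cite{HLS} introduced the corresponding Hardy
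spaces $\Hp(\Hn)$. Their main theorem \cite[Theorem 5]{HLS} says that every
flag singular integral $T$ is bounded on $\Hp(\Hn)$ for every $0<p\leq 1$.

The proofs known to us for this range of $p$ rest on a \emph{discrete}
Calder\'{o}n reproducing formula. This is so in Euclidean space (\cite{HL},
\cite{HLW}), where the recent description of the spaces in \cite{LHZ} also
starts from such a formula. On $\Hn$ the formula is hard to obtain. In
\cite{HLS} the discretization error is lifted to $\Hn\times\R$, shown to be
small on molecules by one-parameter and product $T1$ theorems, and removed by a
Neumann series. A second discrete formula is then built by inverting an
operator on $\Hp$ itself. Hu and Li \cite{HuLi} rely on this construction to
treat one-parameter kernels. For $p=1$, Chen, Cowling, Lee, Li and Ottazzi
\cite{CCLLO} give another proof, based on an atomic decomposition.

Our aim is to prove the theorem from the \emph{continuous} reproducing formula
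alone. We regard $F(x,s,t)=\psi_{s,t}\ast f(x)$ as a single function on the
space $\Omega$ of positions and scales, and put
\begin{equation*}
F^{\ast}(\omega)=\sup_{\omega'\in\Omega}
\frac{|F(\omega')|}{\Delta(\omega,\omega')^{A}},
\end{equation*}
where $\Delta$ is an explicit submultiplicative measure of separation. There
are two steps.

\medskip

(1) \emph{The transform of $Tf$ is at most $CF^{\ast}$.} We write the component
functions as derivatives and move all the derivatives onto the kernel. This
produces the almost orthogonality factor at once, and each of the four
conditions on a flag kernel is then used exactly once.

(2) \emph{$F^{\ast}$ is no larger than $F$ in norm.} Step (1) for the identity
operator bounds the gradient of $F$ by $CF^{\ast}$. At a point $\omega'$ where
the supremum above is almost attained, we have $F^{\ast}(\omega')\leq
2|F(\omega')|$. So $F$ is nearly constant on a neighborhood of $\omega'$ of
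fixed size, and the Fefferman-Stein maximal inequality applies.

\medskip

Step (2) is unchanged if $F$ is sampled on a fine net. This is why no operator
has to be inverted, even to handle the discrete square functions of \cite{HLS}.

These ideas have well known sources. The maximal function, and its control
through a gradient bound, are due to Peetre \cite{P}. Suprema that also run
over scales occur in the method of Str\"{o}mberg and Torchinsky \cite{ST}; see
also \cite{BPT} and \cite{R}. The closest works in method are those of Sato
\cite{S} and of Hu, Rottensteiner, Ruzhansky and van Velthoven \cite{HRRV}, who
use Peetre maximal functions for one-parameter spaces on homogeneous groups.
Sampling a wavelet transform by bounding its oscillation is an idea from the
coorbit theory of Feichtinger and Gr\"{o}chenig \cite{FG}. Expressing
cancellation through invariant derivatives is standard (\cite{FoS},
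\cite{NRSW}). Our contribution is the arrangement of these ideas for the flag
structure, in particular the choice of $\Delta$ and the direct kernel estimate.

We take our definitions from \cite{HLS} but use none of its results. Besides
the Fefferman-Stein inequality, we quote the $L^{2}$ boundedness of $T$, in
order to define $Tf$. The last section, whose only purpose is to match the
different square functions in \cite{HLS}, also quotes the $g$-function
characterization of $H^{p}(\R)$. Part 1 contains the definitions and
statements, and Part 2 the proofs.

\part{Definitions and results}

\section{The flag square function}

The group $\Hn=\mathbb{C}^{n}\times\R$ has the multiplication
\begin{equation*}
(z,u)(z',u')=(z+z',\,u+u'+2\operatorname{Im}z\cdot\overline{z'})
\end{equation*}
and homogeneous dimension $Q=2n+2$. Convolution is $f\ast g(x)=\int
f(y)g(y^{-1}x)\,dy$, and $\ast_{2}$ denotes convolution in the central variable
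$u$. We identify $\mathbb{C}^{n}$ with $\R^{2n}$. The horizontal left and right
invariant vector fields are
\begin{equation*}
X_{j}=\partial_{z_{j}}+\ell_{j}(z)\partial_{u},\qquad
Y_{j}=\partial_{z_{j}}-\ell_{j}(z)\partial_{u},\qquad 1\leq j\leq 2n,
\end{equation*}
for certain linear forms $\ell_{j}$. They satisfy
\begin{equation}
(X_{j}f)\ast g=f\ast(Y_{j}g),\qquad Y_{j}(f\ast g)=(Y_{j}f)\ast g.
\label{move}
\end{equation}
We write $X^{I}$ for a product of $|I|$ of the fields $X_{j}$, in any order,
and similarly $Y^{I}$. The operator $\partial_{u}$ and central convolutions
commute with these fields and can be placed on either factor of a convolution.

\subsection{Component functions}

A \emph{scale} is a point $\lambda=(s,t)$ of $\Lambda=(0,\infty)^{2}$, and
$d\lambda=\frac{ds}{s}\frac{dt}{t}$. For a pair
$\phi=(\phi^{(1)},\phi^{(2)})\in\Sch(\Hn)\times\Sch(\R)$ put
\begin{equation*}
\phi_{s}^{(1)}(z,u)=s^{-Q}\phi^{(1)}\Big(\frac{z}{s},\frac{u}{s^{2}}\Big),\quad
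\phi_{t}^{(2)}(v)=t^{-1}\phi^{(2)}\Big(\frac{v}{t}\Big),\quad
\phi_{\lambda}=\phi_{s}^{(1)}\ast_{2}\phi_{t}^{(2)}.
\end{equation*}
A Schwartz function has \emph{order} $L$ if it is orthogonal to all polynomials
of ordinary degree less than $L$. A pair has order $L$ if both entries do.

As in \cite{HLS}, we fix any pair $\psi$ of large order $L$ such that
\begin{equation*}
\int_{0}^{\infty}(\psi_{s}^{(1)})^{\vee}\ast\psi_{s}^{(1)}\ast f\,\frac{ds}{s}=f
\quad(f\in L^{2}),\qquad
\int_{0}^{\infty}|\widehat{\psi^{(2)}}(t\xi)|^{2}\frac{dt}{t}=1\quad(\xi\neq0),
\end{equation*}
where $a^{\vee}(x)=\overline{a(x^{-1})}$. Such functions $\psi^{(1)}$ exist,
either with compact support or with all moments vanishing
\cite[Corollary 1]{GM}.

Let $\Omega=\Hn\times\Lambda$, with points $\omega=(x,\lambda)$ and measure
$d\omega=dx\,d\lambda$. Put
$\phi_{\omega}(y)=\overline{\phi_{\lambda}(xy^{-1})}$, so that
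$\langle f,\phi_{\omega}\rangle=\phi_{\lambda}\ast f(x)$, and write
$Wf(\omega)=\langle f,\psi_{\omega}\rangle$. The two conditions on $\psi$ make
$W$ an isometry of $L^{2}(\Hn)$ into $L^{2}(\Omega)$:
\begin{equation}
\langle f,g\rangle=\int_{\Omega}Wf(\omega)\,\overline{Wg(\omega)}\,d\omega,
\qquad f,g\in L^{2}(\Hn).  \label{CRF}
\end{equation}
The flag square function, and the matching mixed norm on $\Omega$, are
\begin{equation*}
g_{flag}(f)=\Big\{\int_{\Lambda}|\psi_{\lambda}\ast f|^{2}d\lambda\Big\}^{1/2},
\qquad
\Vert F\Vert_{p,2}=\Big\Vert\Big\{\int_{\Lambda}|F(\cdot,\lambda)|^{2}
d\lambda\Big\}^{1/2}\Big\Vert_{p}.
\end{equation*}

\subsection{Positions and scales}

The function $\psi_{\lambda}$ is concentrated on a box of width $s$ and height
$h_{\lambda}=\max(s^{2},t)$. Accordingly we put
$V_{\lambda}=s^{2n}h_{\lambda}$ and
\begin{equation*}
|(z,u)|_{\lambda}=\max\Big(\frac{|z|}{s},\sqrt{\frac{|u|}{h_{\lambda}}}\Big),
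\qquad
[\lambda:\lambda']=\max\Big(\frac{s}{s'},\frac{s'}{s},\frac{t}{t'},
\frac{t'}{t}\Big).
\end{equation*}
The set $\{|w|_{\lambda}\leq\rho\}$ has measure $c_{n}\rho^{Q}V_{\lambda}$, and
\begin{equation}
|ww'|_{\lambda}\leq|w|_{\lambda}+|w'|_{\lambda},\qquad
|w|_{\lambda}\leq[\lambda:\lambda']\,|w|_{\lambda'}.  \label{norm}
\end{equation}
The first inequality holds because $h_{\lambda}\geq s^{2}$, so that the twist
$2|z||z'|$ is at most $2h_{\lambda}|w|_{\lambda}|w'|_{\lambda}$. Now define
\begin{equation*}
\Delta(\omega,\omega')=[\lambda:\lambda']+|x'x^{-1}|_{\lambda}.
\end{equation*}
Then $\Delta\geq1$ and $\Delta(\omega,\omega)=1$. By (\ref{norm}),
\begin{equation}
\Delta(\omega,\omega'')\leq[\lambda:\lambda']\,\Delta(\omega',\omega'')
+|x'x^{-1}|_{\lambda}\leq\Delta(\omega,\omega')\,\Delta(\omega',\omega'').
\label{submult}
\end{equation}
Integrating first in $x'$, we also find
\begin{equation}
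\int_{\Omega}\Delta(\omega,\omega')^{-Q-1}d\omega'
=CV_{\lambda}\int_{\Lambda}[\lambda:\lambda']^{-1}d\lambda'=C'V_{\lambda}.
\label{volume}
\end{equation}

\subsection{Test functions and flag Hardy spaces}

Let $M$ be a large integer and $0<\delta\leq1$. A \emph{product molecule} is a
function $\Phi(z,u,v)$ on $\Hn\times\R$ such that, whenever
$|\alpha|+2\beta\leq M$ and $2\gamma\leq M$, we have $\int
z^{\alpha}u^{\beta}\Phi\,dz\,du=0$, $\int v^{\gamma}\Phi\,dv=0$ and
\begin{equation}
|\partial_{z}^{\alpha}\partial_{u}^{\beta}\partial_{v}^{\gamma}\Phi|\leq
C(1+|z|^{2}+|u|)^{-\frac{Q+M+\delta+|\alpha|+2\beta}{2}}
(1+|v|)^{-1-M-\delta-\gamma},  \label{mol}
\end{equation}
and whose top order derivatives satisfy the matching weighted H\"{o}lder
conditions of order $\delta$ \cite[Definition 2]{HLS}. Its norm is the best
constant in these conditions. All we need about the H\"{o}lder conditions is
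that this norm is dominated by a Schwartz seminorm, which follows from the mean
value theorem. The space $\Mol=\Mol_{flag}^{M+\delta}(\Hn)$ of \emph{flag
molecules} is the Banach space of all projections
$\pi\Phi(z,u)=\int\Phi(z,u-v,v)\,dv$, with the quotient norm. We use two
properties of $\Mol$. Let $o=(0,(1,1))\in\Omega$.

\begin{enumerate}
\item[(M1)] $\Vert\varphi\Vert_{2}+\Vert
Y^{I}\partial_{u}^{\beta}\varphi\Vert_{1}\lesssim\Vert\varphi\Vert_{\Mol}$ for
$|I|,\beta\leq M/4$.

\item[(M2)] If $\phi$ has order greater than $M$, then
$\omega\mapsto\phi_{\omega}$ is a smooth map into $\Mol$, and
$\Vert\phi_{\omega}\Vert_{\Mol}\leq C_{\phi}\Delta(o,\omega)^{A}$ once $A$ is
large in terms of $n$ and $M$.
\end{enumerate}

Indeed, (\ref{mol}) makes $\pi\Phi$ bounded and $Y^{I}\partial_{u}^{\beta}\Phi$
integrable, and $\pi$ commutes with $Y^{I}\partial_{u}^{\beta}$. This gives
(M1). For (M2), note that $\phi_{\omega}$ is the projection of
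$\overline{\phi_{s}^{(1)}(xy^{-1})\phi_{t}^{(2)}(-v)}$. This Schwartz function
of $(y,v)$ has the required moments and depends smoothly on $\omega$. Each of
its seminorms is bounded by a polynomial in $s^{\pm1},t^{\pm1},|x|$ whose degree
does not depend on $\phi$.

We now fix $0<p\leq1$ and choose the parameters in the following order:
\begin{equation}
m>\frac{2n}{p},\qquad M\geq4m,\qquad A\geq\frac{4Q}{p}+1,\qquad
L\geq\max(A+Q,M)+1.  \label{constants}
\end{equation}
All four are integers, and $A$ is large enough for (M2). If all moments of
$\psi$ vanish, the same $\psi$ serves for every $p$. For $f\in\Mol'$ write
$\langle f,\varphi\rangle=f(\overline{\varphi})$. By (M2), $Wf$ is then a smooth
function on $\Omega$.

\begin{definition}
The \emph{flag Hardy space} $\Hp(\Hn)$ consists of those $f\in\Mol'$ for which
$\Vert f\Vert_{\Hp}=\Vert g_{flag}(f)\Vert_{p}=\Vert Wf\Vert_{p,2}$ is finite.
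\end{definition}

In \cite{HLS} this quasi-norm is also expressed by discrete square functions.
Theorem \ref{discrete} below covers these.

\section{The main results}

\subsection{A Plancherel-P\'{o}lya inequality}

For a continuous function $F$ on $\Omega$ and $\varepsilon>0$, put
\begin{equation*}
F^{\ast}(\omega)=\sup_{\omega'\in\Omega}
\frac{|F(\omega')|}{\Delta(\omega,\omega')^{A}},\qquad
F_{\ast}(\omega)=\inf_{\Delta(\omega,\omega')<1+\varepsilon}|F(\omega')|.
\end{equation*}
These functions are semicontinuous, and $F_{\ast}\leq|F|\leq F^{\ast}$. By
(\ref{submult}),
\begin{equation}
F^{\ast}(\omega')\leq\Delta(\omega,\omega')^{A}F^{\ast}(\omega).  \label{slow}
\end{equation}

\begin{theorem}
\label{PP}There are $\varepsilon>0$ and $C$ such that $\Vert
F^{\ast}\Vert_{p,2}\leq C\Vert F_{\ast}\Vert_{p,2}$ whenever $F=Wf$ with
$f\in\Mol'$. In particular $\Vert F^{\ast}\Vert_{p,2}\approx\Vert f\Vert_{\Hp}$.
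\end{theorem}

\subsection{Flag singular integrals}

A \emph{normalized bump function} is a smooth function supported in the unit
ball whose derivatives, up to some fixed order, are bounded by $1$.

\begin{definition}[\cite{NRS}, \cite{HLS}]
\label{flag}A \emph{flag kernel} is a tempered distribution $K$ on $\Hn$, smooth
where $z\neq0$, such that
\begin{align}
|\partial_{z}^{\alpha}\partial_{u}^{\beta}K(z,u)|
&\leq C_{\alpha,\beta}|z|^{-2n-|\alpha|}(|z|^{2}+|u|)^{-1-\beta},&&z\neq0,
\tag{K1}\\
\Big|\int\partial_{z}^{\alpha}K(z,u)\varphi_{1}(\rho u)\,du\Big|
&\leq C_{\alpha}|z|^{-2n-|\alpha|},&&z\neq0,  \tag{K2}\\
\Big|\int\partial_{u}^{\beta}K(z,u)\varphi_{2}(\rho z)\,dz\Big|
&\leq C_{\beta}|u|^{-1-\beta},&&u\neq0,  \tag{K3}\\
\Big|\int K(z,u)\varphi_{3}(\rho z,\rho'u)\,dz\,du\Big|&\leq C,  \tag{K4}
\end{align}
for all $\alpha,\beta$, all $\rho,\rho'>0$ and all normalized bump functions
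$\varphi_{1},\varphi_{2},\varphi_{3}$ on $\R$, $\mathbb{C}^{n}$ and $\Hn$
respectively.
\end{definition}

The Dirac mass $\delta_{0}$ is a flag kernel. For every flag kernel, the
\emph{flag singular integral} $Tf=K\ast f$ extends from $\Sch(\Hn)$ to a bounded
operator on $L^{2}(\Hn)$ (\cite{MRS}, \cite{NRSW}).

\begin{theorem}[Han, Lu and Sawyer]
\label{main}Let $0<p\leq1$ and let $T$ be a flag singular integral. Then
$L^{2}\cap\Hp$ is dense in $\Hp$, and $T$ extends from it to a linear operator
on $\Hp$ with
\begin{equation*}
\Vert Tf\Vert_{\Hp}\leq C\Vert f\Vert_{\Hp}.
\end{equation*}
The constant depends on $K$ only through finitely many of the constants in
Definition \ref{flag}.
\end{theorem}

\subsection{Discrete square functions}

Let $\kappa>0$ (called $\alpha$ in \cite{HLS}) and $N\in\mathbb{N}$. For
$j,k\in\mathbb{Z}$ put $s_{j}=2^{-\kappa j}$, $\lambda_{j,k}=(s_{j},s_{k}^{2})$
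and $\psi_{j,k}=\psi_{\lambda_{j,k}}$. Let $\mathsf{R}(j,k)$ be a countable
measurable partition of $\Hn$, with a point $x_{R}$ chosen in each cell $R$,
such that
\begin{equation}
|x_{R}\,x^{-1}|_{\lambda_{j,k}}\leq C_{n}2^{-\kappa N},\qquad x\in R.
\label{cells}
\end{equation}
For $k\geq j$ we use the same cells and points as for $k=j$. The dyadic cubes
($k\geq j$) and vertical dyadic rectangles ($k<j$) of \cite{HLS} satisfy
(\ref{cells}). Define
\begin{align*}
g_{1}(f)^{2}&=\sum_{j,k}|\psi_{j,k}\ast f|^{2},\qquad
g_{2}(f)^{2}=\sum_{j,k}\sum_{R\in\mathsf{R}(j,k)}
|\psi_{j,k}\ast f(x_{R})|^{2}\mathbf{1}_{R},\\
g_{3}(f)^{2}&=\sum_{j}\sum_{R\in\mathsf{R}(j,j)}
|\psi_{s_{j}}^{(1)}\ast f(x_{R})|^{2}\mathbf{1}_{R}
+\sum_{k<j}\sum_{R\in\mathsf{R}(j,k)}
|\psi_{j,k}\ast f(x_{R})|^{2}\mathbf{1}_{R}.
\end{align*}
In \cite{HLS} the formal definition of $\Hp$ uses the wavelet square function
$g_{3}$, while the proof of boundedness uses $g_{2}$.

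\begin{theorem}
\label{discrete}Let $\kappa$ be small enough and then $N$ large enough. Then
\begin{equation*}
\Vert g_{1}(f)\Vert_{p}\approx\Vert g_{2}(f)\Vert_{p}\approx\Vert f\Vert_{\Hp}
\quad(f\in\Mol'),\qquad
\Vert g_{3}(f)\Vert_{p}\approx\Vert f\Vert_{\Hp}\quad(f\in L^{2}).
\end{equation*}
\end{theorem}

\begin{remark}
The function $\psi^{(1)}$ need not be a flag molecule, so the first sum in
$g_{3}(f)$ has no direct meaning for a general $f\in\Mol'$. For $f\in\Hp$ its
coefficients are defined by continuity from the dense subspace $L^{2}\cap\Hp$,
and the last equivalence then holds on all of $\Hp$. Thus Theorem \ref{main}
holds for each of the four square functions.
\end{remark}

\part{Proofs}

The proofs are arranged in this order.

\begin{enumerate}
\item Section \ref{s orth} contains the one estimate that involves the kernel.

\item Sections \ref{s PP} and \ref{s main} deduce Theorems \ref{PP} and
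\ref{main} from it.

\item Section \ref{s discrete} proves Theorem \ref{discrete}.
\end{enumerate}

\section{An orthogonality estimate\label{s orth}}

We first convert vanishing moments into derivatives.

\begin{lemma}
\label{factor}If $a\in\Sch(\Hn)$ has order $L$, then $a=\sum_{|I|=L}X^{I}a_{I}$
with $a_{I}\in\Sch(\Hn)$, and likewise with $Y$ in place of $X$. If
$a\in\Sch(\R)$ has order $L$, it is the $L$th derivative of a Schwartz function.
The new functions stay in a bounded subset of $\Sch$ when $a$ does.
\end{lemma}

\begin{proof}
The Euclidean Fourier transform of $a$ vanishes to order $L$ at the origin.
Taylor's formula near the origin, and division by $|\xi|^{2L}$ away from it,
give $a=\sum_{|\gamma|=L}\partial^{\gamma}a_{\gamma}$ with $a_{\gamma}\in\Sch$.
This settles the case of $\R$.

On $\Hn$ let $\Sch_{k}=\sum_{|I|=k}X^{I}\Sch$, with $\Sch_{-1}=\Sch_{0}=\Sch$.
Since $\partial_{u}$ is a multiple of a commutator of two $X_{j}$, we have
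$\partial_{u}\Sch_{k}\subset\Sch_{k+2}\subset\Sch_{k+1}$. Since
$[X_{i},\ell_{j}]$ is constant, we have $\ell_{j}\Sch_{k}\subset\Sch_{k-1}$.
Hence $\partial_{z_{j}}=X_{j}-\partial_{u}\ell_{j}$ also maps $\Sch_{k}$ into
$\Sch_{k+1}$, and so $a\in\Sch_{L}$. Every step is linear and continuous, and
the same argument applies to $Y$.
\end{proof}

Next we show that a flag kernel decays fast once it has been differentiated
many times.

\begin{lemma}
\label{kernel}Let $K$ be a flag kernel, and let $P$ be $\partial_{u}^{2L}$ times
a product of $2L$ of the fields $X_{j},Y_{j}$. Let $h\geq1$, and suppose that
$\theta\in\Sch(\Hn)$ satisfies
\begin{equation}
|X^{I}(h\partial_{u})^{\beta}\theta(y)|\leq C_{I,\beta}(1+|y|_{(1,h)})^{L}
\qquad\text{for all }I,\beta.  \label{theta}
\end{equation}
Then $|\int(PK)\,\theta|\leq Ch^{-2L}$, where $C$ is independent of $h$ and
depends on $\theta$ only through the $C_{I,\beta}$.
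\end{lemma}

\begin{proof}
By homogeneity, $P$ is a linear combination of operators
\begin{equation*}
D=z^{\gamma}\partial_{z}^{\alpha}\partial_{u}^{2L+k},\qquad k\geq0,\quad
|\alpha|-|\gamma|=2L-2k.
\end{equation*}
Take $\chi\in C_{c}^{\infty}(-2,2)$ equal to $1$ on $[-1,1]$, and put
$\chi_{1}=\chi(2|z|^{2})$ and $\chi_{2}=\chi(|z|^{2}/h)\chi(u/h)$. On the
support of $\chi_{1}$ we have $|z|\leq1$. So there $\chi_{2}=\chi(u/h)$, and
(\ref{theta}) also holds with $\partial_{z}^{\alpha}$ in place of $X^{I}$. We
cut $\theta$ into four pieces and pair each with $DK$.

\textbf{The piece $\chi_{1}\chi_{2}\theta$.} Move all of $D$ onto it. The result
is $O(h^{-2L-k})$ times a normalized bump function of $(z/2,u/(4h))$, and (K4)
applies.

\textbf{The piece $\chi_{1}(1-\chi_{2})\theta$.} Here $|u|\geq h$. Move
$z^{\gamma}\partial_{z}^{\alpha}$ onto it. For fixed $u$ the result is
$O((|u|/h)^{L})$ times a normalized bump function of $z$. We integrate first in
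$z$, as we may by approximating with sums of tensor products. Then (K3) gives
the bound
\begin{equation*}
\int_{|u|\geq h}|u|^{-1-2L-k}(|u|/h)^{L}du\lesssim h^{-2L}.
\end{equation*}

\textbf{The piece $(1-\chi_{1})\chi_{2}\theta$.} Here
$\frac{1}{2}\leq|z|^{2}\leq2h$. Move $\partial_{u}^{2L+k}$ onto it. For fixed
$z$ the result is $O(h^{-2L-k}|z|^{L})$ times a normalized bump function of
$u/(2h)$. So (K2) gives the bound
\begin{equation*}
h^{-2L}\int_{\frac{1}{2}\leq|z|^{2}\leq2h}|z|^{-2n-L}(|z|^{2}/h)^{k}dz
\lesssim h^{-2L}.
\end{equation*}

\textbf{The piece $(1-\chi_{1})(1-\chi_{2})\theta$.} Here
$|z|^{2}\geq\frac{1}{2}$ and $|z|^{2}+|u|\geq h$. By (K1) and (\ref{theta}),
\begin{equation*}
|DK|\lesssim|z|^{-2n-2L}(h+|u|)^{-1-2L},\qquad
|\theta|\lesssim|z|^{L}(1+|u|/h)^{L}.
\end{equation*}
The integral of the product is again $O(h^{-2L})$.
\end{proof}

\begin{lemma}
\label{orth}Let $K$ be a flag kernel, and let $\phi,\widetilde{\phi}$ range over
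a bounded set of pairs of order $L$. Then for all $\lambda,\lambda'\in\Lambda$
and $w\in\Hn$,
\begin{equation*}
|\phi_{\lambda}\ast K\ast\widetilde{\phi}_{\lambda'}(w)|\lesssim
V_{\lambda}^{-1}\big([\lambda:\lambda']+|w|_{\lambda}\big)^{-L}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\nu=(\max(s,s'),\max(t,t'))$. Since $V_{\nu}\geq V_{\lambda}$ and
$|w|_{\lambda}\leq[\lambda:\lambda']\,|w|_{\nu}$, it suffices to prove
\begin{equation}
|\phi_{\lambda}\ast K\ast\widetilde{\phi}_{\lambda'}(w)|\lesssim
[\lambda:\lambda']^{-L}V_{\nu}^{-1}(1+|w|_{\nu})^{-L}.  \label{symmetric}
\end{equation}
Conditions (K1)--(K4) are preserved by $K\mapsto\rho^{Q}K(\rho z,\rho^{2}u)$.
They are also preserved by inversion, which reverses the order of convolution.
We may therefore assume $s\leq s'=1$. With $h=\max(1,t,t')$ we then have
$V_{\nu}=h$ and $|\cdot|_{\nu}=|\cdot|_{(1,h)}$.

Apply Lemma \ref{factor} to the four entries of $\phi$ and $\widetilde{\phi}$,
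using $X$ for $\phi^{(1)}$ and $Y$ for $\widetilde{\phi}^{(1)}$. Move all the
derivatives onto $K$ by (\ref{move}). This expresses $\phi_{\lambda}\ast
K\ast\widetilde{\phi}_{\lambda'}$ as a finite sum of terms
\begin{equation}
(stt')^{L}\,a_{s}\ast PK\ast B,\qquad
B=b\ast_{2}c_{t}\ast_{2}\widetilde{c}_{t'},  \label{terms}
\end{equation}
with $a,b\in\Sch(\Hn)$, $c,\widetilde{c}\in\Sch(\R)$ and $P$ as in Lemma
\ref{kernel}. We claim that
\begin{equation}
|Y^{I}(h\partial_{u})^{\beta}B(y)|\leq C_{I,\beta}\,h^{-1}(1+|y|_{\nu})^{-L}.
\label{B}
\end{equation}
Indeed, let $Y^{I}$ fall on $b$. For fixed $z$ we have a convolution of three
Schwartz functions of $u$, of widths $1$, $t$ and $t'$, and the first decays
rapidly in $z$. Put $(h\partial_{u})^{\beta}$ on one of width $h$, which then is
$O(h^{-1}(1+|u|/h)^{-L})$. The absolute values of the other two have bounded
integrals against $(1+|u|/h)^{L}$, and (\ref{B}) follows.

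Applying $X_{j}$ to $y\mapsto B(y^{-1}w)$ gives $-(Y_{j}B)(y^{-1}w)$. So by
(\ref{B}) and (\ref{norm}), the function
$\theta(y)=h(1+|w|_{\nu})^{L}B(y^{-1}w)$ satisfies (\ref{theta}) uniformly in
$w$. Lemma \ref{kernel} yields
\begin{equation*}
|PK\ast B(w)|\lesssim h^{-2L}h^{-1}(1+|w|_{\nu})^{-L}.
\end{equation*}
Convolution with $a_{s}$ preserves this bound, because
$\int|a_{s}(y)|(1+|y|_{\nu})^{L}dy\lesssim1$ for $s\leq1$. Finally
$stt'/h^{2}\leq[\lambda:\lambda']^{-1}$, so each term (\ref{terms}) satisfies
(\ref{symmetric}).
\end{proof}

\begin{corollary}
\label{dominate}If $T$ is a flag singular integral and $\phi$ ranges over a
bounded set of pairs of order $L$, then for every continuous function $F$ on
$\Omega$,
\begin{equation*}
\int_{\Omega}|\langle T\psi_{\omega'},\phi_{\omega}\rangle|\,|F(\omega')|\,
d\omega'\lesssim F^{\ast}(\omega).
\end{equation*}
\end{corollary}

\begin{proof}
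We have $\langle T\psi_{\omega'},\phi_{\omega}\rangle=\phi_{\lambda}\ast
K\ast\psi_{\lambda'}^{\vee}(x(x')^{-1})$, which is
$O(V_{\lambda}^{-1}\Delta(\omega,\omega')^{-L})$ by Lemma \ref{orth}. Also
$|F(\omega')|\leq\Delta(\omega,\omega')^{A}F^{\ast}(\omega)$. Since $L-A\geq
Q+1$, the claim follows from (\ref{volume}).
\end{proof}

\section{Proof of the Plancherel-P\'{o}lya inequality\label{s PP}}

We need the maximal operator
\begin{equation*}
\mathbf{M}g(x)=\sup_{\lambda\in\Lambda}\frac{1}{V_{\lambda}}
\int_{|w|_{\lambda}\leq1}|g(wx)|\,dw.
\end{equation*}
An average over $\{|w|_{\lambda}\leq1\}$ is dominated by an average over the
central interval $[-2h_{\lambda},2h_{\lambda}]$, followed by one over the ball
$\{|z|\leq s,\,|u|\leq s^{2}\}$. So $\mathbf{M}$ is dominated by the composition
of the Hardy-Littlewood operators of $\R$ and $\Hn$. Each of these satisfies the
Fefferman-Stein inequality, that is, it is bounded on $L^{2}(\ell^{q})$ for
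$1<q<\infty$ (\cite{FS}, \cite{GLY}). Sums can be replaced by integrals, by
averaging over the cells of finer and finer grids and using Fatou's lemma.
Therefore
\begin{equation}
\Big\Vert\Big\{\int_{\Lambda}(\mathbf{M}g_{\mu})^{q}d\mu\Big\}^{1/q}
\Big\Vert_{2}\lesssim
\Big\Vert\Big\{\int_{\Lambda}|g_{\mu}|^{q}d\mu\Big\}^{1/q}\Big\Vert_{2},
\qquad1<q<\infty.  \label{FS}
\end{equation}

\begin{proof}[Proof of Theorem \ref{PP}]
Let $f\in\Mol'$ and $F=Wf$. By (M2) and (\ref{submult}), the maximal function
of $\omega\mapsto\Vert\psi_{\omega}\Vert_{\Mol}$ is finite everywhere. Hence so
is $F^{\ast}$.

\textbf{Step 1: the oscillation of $F$.} Let $\phi$ be a pair of order $L$. By
(\ref{CRF}), $\phi_{\omega}=\int\langle\phi_{\omega},\psi_{\omega'}\rangle
\psi_{\omega'}\,d\omega'$ weakly in $L^{2}$. This integral converges absolutely
in $\Mol$, by Corollary \ref{dominate} applied to $K=\delta_{0}$ and the
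function $\Vert\psi_{\omega'}\Vert_{\Mol}$. We may thus apply $f$ under the
integral sign. Using the corollary again, we obtain
\begin{equation}
\phi_{\lambda}\ast f(x)=\int_{\Omega}\langle\psi_{\omega'},\phi_{\omega}\rangle
F(\omega')\,d\omega',\qquad|\phi_{\lambda}\ast f(x)|\lesssim F^{\ast}(\omega).
\label{reproduce}
\end{equation}
Each of the functions
\begin{equation*}
sY_{j}F,\qquad s^{2}\partial_{u}F,\qquad t\partial_{u}F,\qquad
s\partial_{s}F,\qquad t\partial_{t}F
\end{equation*}
equals $\phi_{\lambda}\ast f(x)$ for a fixed pair $\phi$. This pair has order
$L$, since it comes from $\psi$ by applying to one entry an operator whose
transpose does not raise the degree of polynomials. So all these functions are
$O(F^{\ast})$.

Suppose that $\Delta(\omega,\omega')\leq1+\eta$ with $\eta\leq1$. Write
$x'x^{-1}=(z,u)$, so that $|z|\leq\eta s$ and $|u|\leq\eta h_{\lambda}$. Join
$x$ to $x'$ by the path $\tau\mapsto(\tau z,\tau u)x$, whose velocity is $\sum
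z_{j}Y_{j}+u\partial_{u}$. Then join $\lambda$ to $\lambda'$ by a segment in the
coordinates $(\log s,\log t)$. Along the way $\Delta(\omega,\cdot)\leq2$, so
$F^{\ast}\leq2^{A}F^{\ast}(\omega)$ by (\ref{slow}). It follows that
\begin{equation}
|F(\omega')-F(\omega)|\leq C_{0}\eta F^{\ast}(\omega),  \label{osc}
\end{equation}
with $C_{0}\geq1$ independent of $f$. We take $\varepsilon=1/(12C_{0})$.

\textbf{Step 2: a point where the supremum is almost attained.} Fix $\omega$.
Choose $\omega'$ such that, with $\Delta=\Delta(\omega,\omega')$,
\begin{equation}
F^{\ast}(\omega)\leq2\Delta^{-A}|F(\omega')|.  \label{peak}
\end{equation}
Then $F^{\ast}(\omega')\leq2|F(\omega')|$ by (\ref{slow}). So (\ref{osc}),
centered at $\omega'$, shows that $|F|\geq\frac{1}{2}|F(\omega')|$ wherever
$\Delta(\omega',\cdot)\leq1+3\varepsilon$. Since
$(1+\varepsilon)^{2}\leq1+3\varepsilon$, (\ref{submult}) gives
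\begin{equation*}
F_{\ast}(y,\mu)\geq\tfrac{1}{2}|F(\omega')|\qquad\text{if}\quad
|y(x')^{-1}|_{\lambda'}\leq\tfrac{\varepsilon}{2}\quad\text{and}\quad
[\lambda':\mu]\leq1+\tfrac{\varepsilon}{2}.
\end{equation*}
By (\ref{norm}) these points $y$ lie in the box
$\{|yx^{-1}|_{\lambda'}\leq2\Delta^{2}\}$, and they fill a proportion
$c\Delta^{-2Q}$ of it. Put $r=p/2$ and
$G(\cdot,\mu)=\{\mathbf{M}(F_{\ast}(\cdot,\mu)^{r})\}^{1/r}$. For each of the
above $\mu$ we get $|F(\omega')|\lesssim\Delta^{2Q/r}G(x,\mu)$. Since
$A\geq2Q/r+1$, (\ref{peak}) now gives
\begin{equation*}
F^{\ast}(x,\lambda)\lesssim\Delta^{-1}G(x,\mu)\lesssim
[\lambda:\mu]^{-1}G(x,\mu).
\end{equation*}
These $\mu$ form a set of fixed positive measure, and so
\begin{equation*}
F^{\ast}(x,\lambda)^{2}\lesssim\int_{\Lambda}[\lambda:\mu]^{-2}G(x,\mu)^{2}d\mu.
\end{equation*}
Integrating in $\lambda$ yields $\Vert F^{\ast}\Vert_{p,2}\lesssim\Vert
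G\Vert_{p,2}$. Finally $\Vert G\Vert_{p,2}\lesssim\Vert F_{\ast}\Vert_{p,2}$ by
(\ref{FS}) with $q=2/r$.
\end{proof}

\section{Boundedness on $\Hp$\label{s main}}

The inequality in Theorem \ref{main} comes directly from Corollary
\ref{dominate} and Theorem \ref{PP}. What remains is to define $Tf$ as an
element of $\Mol'$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\Hp$ and $F=Wf$. Take compact sets $E_{i}$ increasing to $\Omega$, and
define Schwartz functions
\begin{equation}
f_{i}=\int_{E_{i}}F(\omega')\psi_{\omega'}\,d\omega'.  \label{truncate}
\end{equation}
Then $W(Tf_{i})(\omega)=\int_{E_{i}}\langle
T\psi_{\omega'},\psi_{\omega}\rangle F(\omega')\,d\omega'$. By Corollary
\ref{dominate},
\begin{equation}
W(Tf_{i})\text{ converges pointwise, and }|W(Tf_{i})|\leq CF^{\ast}.
\label{pointwise}
\end{equation}

We claim that
\begin{equation}
\int_{\Omega}F^{\ast}\,|W\varphi|\,d\omega\lesssim
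\Vert f\Vert_{\Hp}\Vert\varphi\Vert_{\Mol},\qquad\varphi\in\Mol.
\label{pairing}
\end{equation}
By (\ref{slow}), $F^{\ast}(\omega)\leq4^{A}F^{\ast}(\omega')$ whenever
$|x'x^{-1}|_{\lambda}\leq1$ and $[\lambda:\lambda']\leq2$. With Theorem \ref{PP}
this gives
\begin{equation*}
F^{\ast}(\omega)\lesssim V_{\lambda}^{-1/p}\Vert F^{\ast}\Vert_{p,2}\lesssim
(s^{2n}t)^{-1/p}\Vert f\Vert_{\Hp}.
\end{equation*}
Next use Lemma \ref{factor}, with $m$ in place of $L$, to move $m$ derivatives
onto $\varphi$ from $\psi_{s}^{(1)}$ if $s<1$, and $m$ from $\psi_{t}^{(2)}$ if
$t<1$. By (M1),
\begin{equation*}
\Vert\psi_{\lambda}\ast\varphi\Vert_{1}\lesssim
\min(1,s)^{m}\min(1,t)^{m}\Vert\varphi\Vert_{\Mol}.
\end{equation*}
The product of these two bounds is integrable over $\Lambda$ because $m>2n/p$.
This proves (\ref{pairing}).

By (\ref{CRF}), $\langle Tf_{i},\varphi\rangle=\int
W(Tf_{i})\overline{W\varphi}\,d\omega$. So (\ref{pointwise}), (\ref{pairing})
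and dominated convergence show that
\begin{equation*}
\langle Tf,\varphi\rangle:=\lim_{i\rightarrow\infty}\langle
Tf_{i},\varphi\rangle,\qquad\varphi\in\Mol,
\end{equation*}
defines an element of $\Mol'$, which depends linearly on $f$. If $f\in L^{2}$,
then $f_{i}\rightarrow f$ in $L^{2}$ by (\ref{CRF}), so $Tf$ has its usual
meaning. Taking $\varphi=\psi_{\omega}$ we obtain $|W(Tf)|\leq CF^{\ast}$, and
Theorem \ref{PP} gives
\begin{equation*}
\Vert Tf\Vert_{\Hp}\leq C\Vert F^{\ast}\Vert_{p,2}\leq C'\Vert f\Vert_{\Hp}.
\end{equation*}

For density, take $K=\delta_{0}$. Then $|Wf_{i}|\leq CF^{\ast}$, and
$Wf_{i}\rightarrow F$ pointwise by (\ref{reproduce}). Dominated convergence
gives $\Vert f-f_{i}\Vert_{\Hp}\rightarrow0$.
\end{proof}

\section{A comparison of square functions\label{s discrete}}

\begin{proof}[Proof of Theorem \ref{discrete}]
Let $F=Wf$. If $\sigma:\Omega\rightarrow\Omega$ is measurable and
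$\Delta(\omega,\sigma(\omega))<1+\varepsilon$ for all $\omega$, then
$F_{\ast}\leq|F\circ\sigma|\leq2^{A}F^{\ast}$. Theorem \ref{PP} therefore gives
\begin{equation}
\Vert F\circ\sigma\Vert_{p,2}\approx\Vert F^{\ast}\Vert_{p,2}\approx
\Vert f\Vert_{\Hp}.  \label{sample}
\end{equation}
For $\lambda\in(s_{j+1},s_{j}]\times(s_{k+1}^{2},s_{k}^{2}]$ and $x\in
R\in\mathsf{R}(j,k)$, take $\sigma(x,\lambda)=(x,\lambda_{j,k})$ in the case of
$g_{1}$ and $\sigma(x,\lambda)=(x_{R},\lambda_{j,k})$ in the case of $g_{2}$.
Then $\Delta(\omega,\sigma(\omega))\leq2^{2\kappa}(1+C_{n}2^{-\kappa
N})<1+\varepsilon$. These cells of $\Lambda$ all have the same measure, so
(\ref{sample}) is the assertion for $g_{1}$ and $g_{2}$.

Now let $f\in L^{2}$, and let $g_{0}(f)^{2}$ be the first sum in $g_{3}(f)^{2}$.
It remains to prove
\begin{equation}
\Vert g_{2}(f)\Vert_{p}\lesssim\Vert g_{3}(f)\Vert_{p}\qquad\text{and}\qquad
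\Vert g_{0}(f)\Vert_{p}\lesssim\Vert f\Vert_{\Hp}.  \label{remaining}
\end{equation}
We use the one-parameter case of Sections \ref{s orth} and \ref{s PP}. That is,
we delete $t$ and the second entry of each pair, put $h_{\lambda}=s^{2}$, take
$K=\delta_{0}$, and use $L^{2}$ in place of $\Mol$. The bound in (M2) holds
because $\Vert\psi_{s}^{(1)}\Vert_{2}=cs^{-Q/2}$. In the proof of Lemma
\ref{orth} we now have $h=1$ and $B=b$, and $P$ has no factor
$\partial_{u}^{2L}$. The conclusion of Lemma \ref{kernel} is then trivial, since
$P\delta_{0}$ is supported at the origin. Nothing else changes. For
$U(x,s)=\psi_{s}^{(1)}\ast f(x)$, (\ref{reproduce}) and (\ref{sample}) become
\begin{equation}
|a_{s}\ast f(x)|\lesssim U^{\ast}(x,s),\qquad
\Vert U^{\ast}\Vert_{p,2}\approx\Vert g_{0}(f)\Vert_{p}\approx
\Big\Vert\Big\{\sum_{j}|\psi_{s_{j}}^{(1)}\ast f|^{2}\Big\}^{1/2}\Big\Vert_{p},
\label{one}
\end{equation}
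where $a$ ranges over any bounded set of Schwartz functions of order $L$.

Let $k\geq j$ and $\tau=2^{-2\kappa(k-j)}$, and let $c\in\Sch(\R)$ be the
primitive of $\psi^{(2)}$. Then $\psi_{j,k}=\tau a_{s_{j}}$ with
$a=(\partial_{u}\psi^{(1)})\ast_{2}c_{\tau}$. These functions $a$ have order $L$
and are bounded in $\Sch$, since $\tau\leq1$. By (\ref{one}) and (\ref{slow}),
\begin{equation*}
|\psi_{j,k}\ast f(x_{R})|\lesssim2^{-2\kappa(k-j)}U^{\ast}(x,s),\qquad
x\in R\in\mathsf{R}(j,j),\quad s_{j+1}<s\leq s_{j}.
\end{equation*}
Square and sum. The terms of $g_{2}(f)$ with $k\geq j$ contribute at most
$C\Vert U^{\ast}\Vert_{p,2}\lesssim\Vert g_{0}(f)\Vert_{p}$, and the other terms
occur in $g_{3}(f)$. This proves the first inequality in (\ref{remaining}).

For the second we use Uchiyama's theorem \cite{U} (see also
\cite[Theorem A]{S}). Since $\psi^{(2)}$ is a Schwartz function with mean zero
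whose Fourier transform vanishes identically on neither half line, it gives
\begin{equation}
\Vert v\Vert_{L^{p}(\R)}\lesssim\Vert v\Vert_{H^{p}(\R)}\lesssim
\Big\Vert\Big\{\int_{0}^{\infty}|\psi_{t}^{(2)}\ast v|^{2}\frac{dt}{t}
\Big\}^{1/2}\Big\Vert_{L^{p}(\R)}  \label{line}
\end{equation}
for $v\in\Sch(\R)\cap H^{p}(\R)$. This includes every $v$ of order $L$.

We may assume $f\in\Hp$. The functions (\ref{truncate}) then converge to $f$ in
both $L^{2}$ and $\Hp$, so by Fatou's lemma we may assume that $f$ is one of
them. In that case $\psi_{s_{j}}^{(1)}\ast f(z,\cdot)$ is a Schwartz function of
order $L$ for each $z$. Apply (\ref{line}) to the finite sums
$v=\sum_{j}\pm\psi_{s_{j}}^{(1)}\ast f(z,\cdot)$. Take $p$th powers and average
over the signs, using Khintchine's inequality on the left and Jensen's on the
right. Integrating in $z$ and letting the number of terms grow, we get
\begin{equation*}
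\Big\Vert\Big\{\sum_{j}|\psi_{s_{j}}^{(1)}\ast f|^{2}\Big\}^{1/2}\Big\Vert_{p}
\lesssim\Big\Vert\Big\{\sum_{j}\int_{0}^{\infty}|\psi_{(s_{j},t)}\ast f|^{2}
\frac{dt}{t}\Big\}^{1/2}\Big\Vert_{p}.
\end{equation*}
The left side is comparable to $\Vert g_{0}(f)\Vert_{p}$ by (\ref{one}). The
right side is comparable to $\Vert f\Vert_{\Hp}$ by (\ref{sample}), with only
$s$ discretized. This proves (\ref{remaining}).
\end{proof}

\end{document}
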